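\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\ct}{\mathcal{T}}
\def\a{\alpha}
\def\b{\beta}
\def\e{\varepsilon}

\begin{document}

\title{\huge \bf Classification of singular solutions for the $p$-Laplacian equation with gradient absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The nonnegative solutions with an isolated initial singularity to
\[
\partial_t u-\Delta_p u+|\nabla u|^q=0 \quad\hbox{in}\ (0,\infty)\times\real^N
\]
are classified for all $p>1$ and $q>0$. A very singular solution exists if and only if $\max\{p/2,p-1\}<q<p-N/(N+1)$, and it is then unique, with no assumption of symmetry, self-similarity, or growth at infinity. Any other singular solution is a fundamental solution determined by its mass, a growth condition being needed for this exactly when $p/2<q\le p-1$. The initial data attracted by the very singular solution are also characterized.
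\end{abstract}

\noindent{\bf AMS Subject Classification:} 35K92, 35K65, 35K67, 35A02, 35B33, 35B40.

\medskip

\noindent{\bf Keywords:} Very singular solution, fundamental solution, gradient absorption, $p$-Laplacian, uniqueness, large time behavior.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The behavior of nonnegative solutions to
\begin{equation}\label{eq}
\partial_t u-\Delta_p u+|\nabla u|^q=0,\quad (t,x)\in Q_\infty:=(0,\infty)\times\real^N,
\end{equation}
where $N\ge1$, $p>1$, and $q>0$, depends on the relative strength of the diffusion and the absorption. After rescaling, a localized initial condition concentrates at one point, so that the candidates for the large time behavior are the solutions issued from a point. We call \emph{singular solution} any nonnegative continuous weak solution $u\not\equiv0$ to \eqref{eq} (see Definition~\ref{def:weak}) such that
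\begin{equation}\label{sing}
\lim_{t\to0}\int_K u(t,x)\,dx=0\quad\hbox{for every compact set } K\subset\real^N\setminus\{0\}.
\end{equation}
It is a \emph{fundamental solution} with mass $M\in(0,\infty)$ if $u(t)\to M\delta_0$ in the sense of distributions as $t\to0$, and a \emph{very singular solution} if
\begin{equation}\label{vss}
\lim_{t\to0}\int_{|x|<1}u(t,x)\,dx=\infty.
\end{equation}
Nothing is required as $|x|\to\infty$. For a zero-order absorption, the singular solutions are described in \cite{BPT,KPV89} for $\partial_tu-\Delta u+u^q=0$ and in \cite{CQW07,KV92} for $\partial_tu-\Delta_pu+u^q=0$. For \eqref{eq}, the relevant exponents are
\[
p_c:=\frac{2N}{N+1},\quad q_*:=p-\frac{N}{N+1},\quad \a:=\frac{p-q}{2q-p},\quad \b:=\frac{q-p+1}{2q-p},
\]
the last two being used only for $q>p/2$. When $p=2$ and $1<q<q_*$, there is a unique very singular solution \cite{BKL04,BL01,QW01}, which attracts rapidly decaying data \cite{BKaL04}. Still for $p=2$, Bidaut-V\'eron and Dao classify the isolated singularities for $q>1$ \cite{BVD12} and show that initial traces are Radon measures for $q\le1$ \cite{BVD15}.

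Less is known for $p\neq2$. A function $t^{-\a}f(|x|t^{-\b})$ solves \eqref{eq} when
\begin{equation}\label{ode}
(|f'|^{p-2}f')'+\frac{N-1}{r}|f'|^{p-2}f'+\a f+\b rf'-|f'|^q=0,\quad r>0,\qquad f'(0)=0.
\end{equation}
Extending \cite{Shi2}, Iagar and Lauren\c{c}ot prove in \cite[Theorem~1.1]{IL13} that, \emph{for $p_c<p<2$ and $p/2<q<q_*$, there is exactly one nonnegative solution $f\not\equiv0$ to \eqref{ode} such that $r^{\a/\b}f(r)\to0$ as $r\to\infty$}. In the same range, they later obtain the uniqueness of fundamental and very singular solutions within a class of integrable and Lipschitz continuous solutions \cite{IL14}. For $p>2$ and $p-1<q<q_*$, a compactly supported profile exists \cite{Shi1} and is unique \cite{YY15}. The lack of a uniqueness result for very singular solutions is singled out in \cite{IL17} as the obstacle to the large time asymptotics in that range, and we know of no such result beyond the self-similar class.

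\medskip

We treat all exponents at once. The range in which very singular solutions exist turns out to be
\begin{equation}\label{range}
\max\left\{\frac p2,p-1\right\}<q<q_*,
\end{equation}
which is non-empty if and only if $p>p_c$.

\begin{theorem}\label{th:vss}
Let $p>1$ and $q>0$. Equation \eqref{eq} has a very singular solution if and only if \eqref{range} holds. In that case it has exactly one, denoted by $U$, and $U(t,x)=t^{-\a}f(|x|t^{-\b})$ for a solution $f$ to \eqref{ode}.
\end{theorem}

The full list of singular solutions is given next. When $p/2<q\le p-1$, which forces $p>2$, and only then, it involves the growth condition
\begin{equation}\label{growth}
\sup\left\{|x|^{-p/(p-2)}u(t,x)\ :\ 0<t\le T,\ |x|\ge1\right\}<\infty\quad\hbox{for all } T>0.
\end{equation}

\begin{theorem}\label{th:class}
Let $p>1$ and $q>0$.
\begin{enumerate}[(i)]
\item If $p\le p_c$ or $q\ge q_*$, there is no singular solution.
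\item Let $p>p_c$ and $q<q_*$. If $p/2<q\le p-1$, consider only solutions satisfying \eqref{growth}. For each $M\in(0,\infty)$ there is a unique fundamental solution $u_M$ with mass $M$. There is no other singular solution, except for $U$ when \eqref{range} holds, and then $u_M\nearrow U$ as $M\to\infty$.
\item If $p/2<q\le p-1$, then {\rm (ii)} is false without \eqref{growth}: there is a nonnegative solution $u\not\equiv0$ to \eqref{eq} such that $u(t)\to0$ locally uniformly in the whole of $\real^N$ as $t\to0$.
\end{enumerate}
\end{theorem}

Finally, let $X$ be the set of nonnegative continuous functions on $\real^N$ vanishing at infinity, with the uniform distance. We identify the basin of attraction of $U$ in $X$.

\begin{theorem}\label{th:basin}
Assume \eqref{range}. Let $u_0\in X$, $u_0\not\equiv0$, and let $u\in C([0,\infty);X)$ be the solution to \eqref{eq} with $u(0)=u_0$. Then $t^\a\|u(t)-U(t)\|_\infty\to0$ as $t\to\infty$ if and only if
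\begin{equation}\label{basin}
\lim_{R\to\infty}R^{(\a/\b)-N}\int_{|x|>R}u_0(x)\,dx=0.
\end{equation}
\end{theorem}

The closest earlier work is \cite{IL14}, whose viscosity solutions are weak solutions by \cite[Proposition~2.2]{IL14}. In its range of exponents, Theorems~\ref{th:vss} and~\ref{th:class} remove all global assumptions and exclude any further singular solution, while Theorem~\ref{th:basin} replaces the sufficient condition $|x|^{\a/\b}u_0(x)\to0$ of \cite[Theorem~1.1]{IL14} by a necessary and sufficient one. For $p>2$, Theorems~\ref{th:vss} and~\ref{th:basin} settle the case left open in \cite{IL17}. For $p=2$ and $q>1$, the first two theorems are known \cite{BVD12}. The theorem from \cite{IL13} quoted above is used in our proof, in the last step and for $p<2$.

We show in Section~\ref{sec:basic} that singular solutions automatically vanish at infinity, and are therefore radially symmetric and integrable. Section~\ref{sec:decay} provides decay estimates. They all derive from one gradient bound which does not see the absorption, and this allows us to handle every $q>0$ without the Bernstein estimates of \cite{IL12}. Fundamental solutions are characterized in Section~\ref{sec:fund}, and the non-existence statements are proved in Section~\ref{sec:non}. Following the scheme of \cite{BKL04,IL14,KV92,KVe88}, we then enclose all very singular solutions between two self-similar ones, which coincide (Section~\ref{sec:uniq}). Sections~\ref{sec:counter} and~\ref{sec:large} contain the proofs of Theorem~\ref{th:class}~(iii) and Theorem~\ref{th:basin}. The comparison principle, the Cauchy problem, and three classical regularity results (R1)--(R3) are gathered in the Appendix.

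%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Singular and very singular solutions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Positive constants depending only on $N$, $p$, and $q$ are denoted by $C$ and $c$, further dependence being displayed. We write $a(\xi):=|\xi|^{p-2}\xi$, $p':=p/(p-1)$, and $B_R:=B_R(0)$. For $\kappa\ge0$, consider
\begin{equation}\tag{$P_\kappa$}
\partial_tu-\Delta_pu+\kappa|\nabla u|^q=0.
\end{equation}
If $u$ solves $(P_\kappa)$ and $A,\lambda>0$, then
\begin{equation}\label{scal}
Au(A^{p-2}\lambda^pt,\lambda x)\ \hbox{ solves }(P_{\kappa'})\ \hbox{ with }\ \kappa'=\kappa A^{p-1-q}\lambda^{p-q}.
\end{equation}
In particular, \eqref{eq} is invariant under $\ct_ku(t,x):=k^{p-q}u(k^{2q-p}t,k^{q-p+1}x)$, $k>0$, and
\begin{equation}\label{massT}
\|\ct_ku(t)\|_1=k^{(N+1)(q_*-q)}\|u(k^{2q-p}t)\|_1.
\end{equation}
Let $q<p$, $\kappa\in\{0,1\}$, and $g\in X$. By Proposition~\ref{pr:cauchy}, $(P_\kappa)$ has a unique solution $u=S_\kappa(\cdot)g$ in $C([0,\infty);X)$ with $u(0)=g$. Its $L^\infty$-norm is non-increasing, and
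\begin{gather}
\|\nabla u(t)\|_\infty\le C\|g\|_\infty^{2/p}t^{-1/p},\label{lip}\\
\|u(t)\|_1+\kappa\int_0^t\!\!\int_{\real^N}|\nabla u|^q\le\|g\|_1.\label{mass}
\end{gather}
We set $S:=S_1$. For $p>p_c$, let $\eta:=1/(N(p-2)+p)>0$ and let $\cb_M(t,x)=t^{-N\eta}F_M(|x|t^{-\eta})$ be the Barenblatt solution to $(P_0)$ with mass $M$. Here $F_M$ is a Gaussian if $p=2$, and otherwise
\[
F_M(r)=\left(c(M)-\frac{p-2}{p}\,\eta^{1/(p-1)}r^{p'}\right)_+^{(p-1)/(p-2)}.
\]
For $p-1<q<p$ we put
\[
\sigma:=\frac{p-q}{q-p+1},\qquad m:=\frac{q}{q-p+1}=q(\sigma+1)=(p-1)(\sigma+1)+1.
\]
If $q>p/2$, then $m>\sigma=\a/\b$. Moreover, $\sigma-N$ has the sign of $q_*-q$. Finally, $\cs$ denotes the set consisting of the zero function and of all singular solutions, subject to \eqref{growth} if $p/2<q\le p-1$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Basic properties of singular solutions}\label{sec:basic}
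%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We begin by improving the convergence in \eqref{sing}.

\begin{lemma}\label{le:init}
Let $u$ be a singular solution. Then $u(t)\to0$ locally uniformly in $\real^N\setminus\{0\}$ as $t\to0$. If $p<2$, then
\begin{equation}\label{fast}
u(t,x)\le Ct^{1/(2-p)}|x|^{-\mu},\qquad \mu:=\frac p{2-p}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $x_0\ne0$, and set $R:=|x_0|/2$ and $\psi(x):=(1-(|x-x_0|/R)^{p'})^{-1}$ in $B_R(x_0)$. For $\gamma>0$ we have $a(\nabla\psi^\gamma)=(\gamma p')^{p-1}R^{-p}\psi^{(p-1)(\gamma+1)}(x-x_0)$, whence
\begin{equation}\label{psi}
\Delta_p\psi^\gamma\le C(\gamma)R^{-p}\psi^{(p-1)(\gamma+1)+1}.
\end{equation}
Let $p<2$. As $(p-1)(\mu+1)+1=\mu$, the function $V:=\Gamma t^{1/(2-p)}R^{-\mu}\psi^\mu$ is a supersolution to $(P_0)$ for a large $\Gamma=\Gamma(N,p)$. It is infinite on $\partial B_R(x_0)$, and $u$ is a subsolution to $(P_0)$. By \eqref{L1},
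\begin{equation}\label{loc1}
\int_{B_R(x_0)}(u-V-\e)_+(t)\le\int_{B_R(x_0)}u(s),\qquad 0<s<t,\ \e>0.
\end{equation}
Letting $s\to0$ gives $u\le V$, which at $x=x_0$ is \eqref{fast}.

Let $p\ge2$. We apply (R1) to $(s,y)\mapsto\rho^Nu(t+\rho^{1/\eta}s,x+\rho y)$ with $\rho=(t/2)^\eta$ and obtain $K>0$ and $t_0\in(0,1)$ such that $u\le Kt^{-N\eta}$ in $(0,t_0]\times B_R(x_0)$. Set
\[
\theta:=(R^2-|x-x_0|^2)t^{-\eta},\qquad V:=Kt^{-N\eta}e^{L-\theta}.
\]
Where $\theta\le L$, we have $u\le V$. Where $\theta>L$, we have $\partial_tV=\eta(\theta-N)V/t$ and
\[
\Delta_pV\le C(R)t^{-p\eta}V^{p-1}\le C(R)K^{p-2}V/t,
\]
so that $V$ is a supersolution to $(P_0)$ there if $L$ is large. Thus \eqref{loc1} holds for $t\le t_0$ and $u\le V$. Since $V(t)\to0$ uniformly in $B_{R/2}(x_0)$, the proof is complete.
\end{proof}

From now on, singular solutions are extended by zero for $t\le0$, $x\ne0$. Testing the equation with $u\zeta^p$, where $\zeta$ is a cut-off function, shows that $\nabla u\in L^p((0,1)\times K)$ for compact sets $K\subset\real^N\setminus\{0\}$. For $q<p$, the extension is therefore a solution in $\real\times(\real^N\setminus\{0\})$.

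The absorption also yields universal bounds. The integral ones are obtained as in \cite{BL01,IL14}.

\begin{lemma}\label{le:tail}
Let $p-1<q<p$ and let $z$ be a subsolution to \eqref{eq} such that $z_+(t)\to0$ locally uniformly in $\real^N\setminus\{0\}$ as $t\to0$. Then
\begin{equation}\label{KO}
z(t,x)\le C\left(|x|^{-\sigma}+t|x|^{-m}\right).
\end{equation}
If in addition $m>N$, then, for $R>0$ and $g\in X$,
\begin{equation}\label{tail}
\int_{|x|>R}z_+(t)\le CtR^{N-m},\qquad \int_{|x|>2R}S(t)g\le\int_{|x|>R}g+CtR^{N-m}.
\end{equation}
\end{lemma}

\begin{proof}
With $x_0$, $R$, and $\psi$ as above, let $V:=\Gamma R^{-\sigma}\psi^\sigma+\Gamma'R^{-m}t$. By \eqref{psi}, $\Delta_pV\le C\Gamma^{p-1}R^{-m}\psi^m$, while $|\nabla V|^q\ge c\Gamma^qR^{-m}\psi^m$ for $|x-x_0|\ge R/2$. Taking first $\Gamma$ and then $\Gamma'$ large, we get a supersolution to \eqref{eq}. By comparison, $z\le V+\sup_{B_R(x_0)}z_+(s)$ for $t>s$, and \eqref{KO} follows as $s\to0$.

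Next, we use \eqref{energy} with $w=z$, $v=0$, a compactly supported weight $\zeta^m$, and $\phi\nearrow\mathbf 1_{(0,\infty)}$. Young's inequality gives $m|\nabla z|^{p-1}\zeta^{m-1}|\nabla\zeta|\le|\nabla z|^q\zeta^m+C|\nabla\zeta|^m$, so that
\[
\int\zeta^mz_+(t)\le\int\zeta^mz_+(s)+Ct\int|\nabla\zeta|^m,
\]
and the same holds for $S(\cdot)g$. Take $\zeta$ piecewise affine in $|x|$, equal to $1$ for $2R\le|x|\le L$ and to $0$ for $|x|\notin(R,2L)$. Letting $s\to0$ and then $L\to\infty$ gives \eqref{tail}.
\end{proof}

When $p\ge2$ and $q\le p-1$, neither \eqref{fast} nor \eqref{KO} is available. For $q\le p/2$ we use instead the nonnegativity of $u$, in the spirit of \cite{ArC83}.

\begin{proposition}\label{pr:infty}
Let $q<p$, $u\in\cs$, and $T>0$. Then $u(t,x)\to0$ as $|x|\to\infty$, uniformly for $t\in(0,T]$.
\end{proposition}

\begin{proof}
By \eqref{fast} and \eqref{KO}, we may assume that $p\ge2$ and $q\le p-1$. Let $C_H$, $c_H$, and $\rho_0$ be the constants in (R3), and set $H(T):=\max\{u(t,x):|x|=1,\ 0\le t\le T\}$.

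\medskip

\noindent\textbf{Step 1. Growth for $p=2$.} Let $|x|\ge2$ and $t\le T$. We join $x$ to $x/|x|$ by $n:=\lceil|x|^2/\rho_0^2\rceil$ steps of length $\rho=(|x|-1)/n\le\rho_0$ and apply (R3) to $u+1$ at each step. The total time elapsed is $c_Hn\rho^2\le c_H$, so that $u(t,x)\le C_H^n(1+H(T+c_H))$. Hence $u(t,x)\le e^{K|x|^2}$ for some $K=K(u,T)$.

\medskip

\noindent\textbf{Step 2. Growth for $p>2$.} We prove that \eqref{growth} is automatically satisfied if $q\le p/2$. Let $\nu:=p/(p-2)$ and suppose that $h:=u(t_0,x_0)=KR^\nu$ with $t_0\in(0,T]$, $R:=|x_0|\ge1$, and $K\ge1$. By \eqref{scal},
\[
v(s,y):=h^{-1}u(t_0+K^{2-p}s,x_0+Ry)
\]
solves $(P_\kappa)$ with $\kappa=K^{q+1-p}R^{(2q-p)/(p-2)}\le K^{-(p-2)/2}$. By (R3), $v(s_1)\ge1/C_H$ in $B_{\rho_0}$, where $s_1:=c_H\rho_0^p$. Choose $M_0>0$ such that $\cb_{M_0}(1)\le\mathbf 1_{B_{\rho_0}}/C_H$, and then $s_2,\delta>0$ such that $\cb_{M_0}(1+s_2)\ge2\delta$ in $\overline B_2$. These numbers depend only on $N$, $p$, and $q$.

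Since $\nabla\cb_{M_0}(1+s)$ is uniformly bounded for $s\ge0$, the function $\cb_{M_0}(1+s)-C\kappa s$ is a subsolution to $(P_\kappa)$. It lies below $v(s_1+s)$ by Lemma~\ref{le:comp}. Therefore, either $C\kappa s_2>\delta$, which bounds $K$, or $v(s_1+s_2)\ge\delta$ in $\overline B_2$, which gives $\delta K\le H(T+s_1+s_2)$. This proves \eqref{growth}.

\medskip

\noindent\textbf{Step 3. From growth to decay.} Suppose that $u(t_1,x)\to0$ as $|x|\to\infty$ for some $t_1\in[0,T]$, as is the case for $t_1=0$. For $|x_0|=2R\ge4$ and $\tau\in(0,1)$, put $s:=t_1+\tau-t$ and
\[
W:=c\,|x-x_0|^\nu s^{-1/(p-2)}\ \hbox{ if }p>2,\qquad W:=e^{-R^2}s^{-N/2}e^{|x-x_0|^2/(4s)}\ \hbox{ if }p=2.
\]
This is a supersolution to $(P_0)$ if $c$ is small. By \eqref{growth} or Step~1, used up to time $T+1$, there is $\tau$ independent of $x_0$ and $t_1$ such that $u\le W$ on $[t_1,t_1+\tau/2]\times\partial B_R(x_0)$. By comparison, $u(t,x_0)\le W(t,x_0)+\sup_{B_R(x_0)}u(t_1)$ on this time interval, and the right-hand side tends uniformly to zero as $|x_0|\to\infty$. Finitely many such steps cover $[0,T]$.
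\end{proof}

\begin{lemma}\label{le:rad}
Let $p>p_c$, $q<p$, and $u\in\cs$. For $t,\tau>0$, the function $u(t)\in X\cap L^1(\real^N)$ is radially symmetric and non-increasing, and $u(t+\tau)=S(t)u(\tau)$. There are $A,L>0$ such that
\begin{equation}\label{dom}
u(t,x)\le AF_1(|x|/L),\qquad |x|\ge1,\ 0<t\le1.
\end{equation}
Moreover, $M(u):=\sup_{t>0}\|u(t)\|_1\in[0,\infty]$ is the limit of $\int_{B_R}u(t)$ as $t\to0$ for every $R>0$.
\end{lemma}

\begin{proof}
Proposition~\ref{pr:infty} gives $u\in C((0,\infty);X)$, whence $u(t+\tau)=S(t)u(\tau)$. We next use Aleksandrov's reflection argument. Let $\Omega$ be an open half-space with $0\notin\overline\Omega$ and let $x^*$ be the reflection of $x$ in $\partial\Omega$. By comparison, $u(t,x)\le u(t,x^*)+\sup_\Omega u(\tau)$ for $x\in\Omega$ and $t>\tau$. The last term vanishes as $\tau\to0$ by Lemma~\ref{le:init} and Proposition~\ref{pr:infty}. Hence $u(t,x)\le u(t,y)$ whenever $|y|<|x|$, and the symmetry follows by continuity.

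The solution $A\cb_1(1+A^{p-2}\ell^{-p}t,x/\ell)$ to $(P_0)$ tends locally uniformly to $AF_1(0)$ as $\ell\to\infty$. For $A$ and then $\ell$ large, it exceeds $u$ on $[0,1]\times\partial B_1$, and thus in $[0,1]\times\{|x|>1\}$. This gives \eqref{dom}. By dominated convergence, $\int_{|x|>R}u(t)\to0$ as $t\to0$, and the remaining claims follow from \eqref{mass}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Decay estimates}\label{sec:decay}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In the next two lemmas, $q<p$, $\kappa\in\{0,1\}$, $g\in X$, and $u=S_\kappa(\cdot)g$. We first show that narrow peaks cannot last.

\begin{lemma}\label{le:peak}
Let $L,T,d>0$ and $h_0\ge0$, with $\omega:=pd+p-2>0$. Assume that, for $t\in(0,T]$ and $h>h_0$, the set $\{u(t)>h\}$ contains no open ball of radius $Lh^{-d}$. Then
\[
\|u(t)\|_\infty\le\max\left\{2h_0,\ C(d)(L^p/t)^{1/\omega}\right\},\qquad t\in(0,T].
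\]
\end{lemma}

\begin{proof}
Suppose that $H:=\|u(t)\|_\infty>2h_0$. Set $t_0:=t$ and $t_j:=\min\{s\ge0:\|u(s)\|_\infty\le2^jH\}$ for $j\ge1$, so that $t_j=0$ for large $j$. If $t_j>t_{j+1}$, then $\|u(t_j)\|_\infty=2^jH$. By \eqref{lip}, applied from time $t_{j+1}$, we have $u(t_j)>2^{j-1}H$ on a ball of radius $c(2^jH)^{1-2/p}(t_j-t_{j+1})^{1/p}$. The assumption then gives $t_j-t_{j+1}\le C(d)L^p(2^jH)^{-\omega}$. Summing over $j\ge0$, we find $t\le C(d)L^pH^{-\omega}$.
\end{proof}

\begin{lemma}\label{le:L1}
Let $p>p_c$ and $\|g\|_1\le M$. For $t>0$, $r\in(0,q_*)$, and measurable sets $E\subset Q_\infty$,
\begin{gather}
t^{N\eta}\|u(t)\|_\infty+t^{(N+1)\eta}\|\nabla u(t)\|_\infty\le C(M),\label{smooth}\\
\iint_E|\nabla u|^r\le C(M,r)\,|E|^{1-r/q_*}.\label{marc}
\end{gather}
If $\kappa=0$, then $\|u(t)\|_1=\|g\|_1$. If $q<q_*$ and $\delta:=1-\max\{q,p-1\}/q_*>0$, then
\begin{equation}\label{trace}
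\left|\int(u(t)-g)\zeta\right|\le C(M,\zeta)\,t^\delta,\qquad t\in(0,1],\ \zeta\in C_c^\infty(\real^N).
\end{equation}
\end{lemma}

\begin{proof}
Since $|\{u(t)>h\}|\le M/h$, Lemma~\ref{le:peak} applies with $d=1/N$, $h_0=0$, and $\omega=1/(N\eta)$. Together with \eqref{lip}, it gives \eqref{smooth}.

For \eqref{marc} we use the truncation method of \cite{BG89}. Taking $v=0$ and $\phi(w)=\min\{w_+,h\}$ in \eqref{energy} yields $\iint_{\{u\le h\}}|\nabla u|^p\le Mh$. By \eqref{smooth}, the set $\{u(t)>h\}$ is empty for $t>C(M)h^{-1/(N\eta)}$. As $1+1/(N\eta)=(N+1)q_*/N$, we get
\[
|\{(t,x):|\nabla u|>\lambda\}|\le Mh\lambda^{-p}+C(M)h^{-(N+1)q_*/N}.
\]
For $h=\lambda^{N/(N+1)}$ the right-hand side is $C(M)\lambda^{-q_*}$, and \eqref{marc} follows by integration in $\lambda$.

The weak formulation and \eqref{marc} with $r=q$ and $r=p-1$ give \eqref{trace}. For $\kappa=0$ and the test function $\zeta(x/R)$, the same argument gives the bound $C(M,\zeta)R^{-1}(tR^N)^{1-(p-1)/q_*}$. It vanishes as $R\to\infty$ because $q_*>N/(N+1)$, and the mass is conserved.
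\end{proof}

Lemma~\ref{le:peak} also provides compactness for data with unbounded mass.

\begin{lemma}\label{le:conc}
Let $\max\{p/2,p-1\}<q\le q_*$ and $\Lambda>0$. Let $g_n\in X$ satisfy
\[
\int_{|x|>R}g_n\le\Lambda R^{N-m}\ \hbox{ for }R\in(0,1],\qquad\lim_{n\to\infty}\int_{|x|>R}g_n=0\ \hbox{ for }R>0.
\]
Then there are $u\in\cs$ and a subsequence along which $\|S(t)g_n-u(t)\|_\infty\to0$ for all $t>0$.
\end{lemma}

\begin{proof}
Here $m>\sigma\ge N$. Let $u_n:=S(\cdot)g_n$. By \eqref{tail}, $\int_{|x|>R}u_n(t)\le C(\Lambda)R^{N-m}$ for $t,R\in(0,1]$. Suppose that $u_n(t)>h$ on a ball of radius $\rho\le1$. At least half of this ball lies outside $B_{\rho/2}$, whence $h\le C(\Lambda)\rho^{-m}$. Lemma~\ref{le:peak} thus applies, uniformly in $n$, with $T=1$, $d=1/m$, and
\[
\omega=\frac{(p-1)(2q-p)}{q}>0.
\]
Recalling \eqref{lip}, we see that $u_n$ and $\nabla u_n$ are uniformly bounded for $t\ge\tau>0$. By Lemma~\ref{le:compact}, a subsequence converges locally uniformly to a solution $u\ge0$. By \eqref{tail}, $\limsup_n\int_{|x|>2R}u_n(t)\le CtR^{N-m}$. This shows that $u$ satisfies \eqref{sing} and, thanks to the gradient bound, that the convergence is uniform in $x$.
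\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Characterization of the fundamental solutions}\label{sec:fund}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proposition}\label{pr:fund}
Let $p>p_c$, $q<q_*$, and $M\in(0,\infty)$. There is a unique $u_M\in\cs$ with $M(u_M)=M$. Moreover:
\begin{enumerate}[(a)]
\item if $g_n\in X$, $\|g_n\|_1=M$, and $\int_{|x|>R}g_n\to0$ for all $R>0$, then $S(\cdot)g_n\to u_M$ locally uniformly in $Q_\infty$;
\item any singular solution $u$ with $\liminf_{t\to0}\int_{B_1}u(t)>M$ satisfies $u\ge u_M$, whether or not \eqref{growth} holds.
\end{enumerate}
\end{proposition}

As in \cite{IL14}, uniqueness is reduced to that of $\cb_M$ by means of an $L^r$-estimate with $r$ close to $1$. The uniqueness of $\cb_M$ is known \cite{CQW07,KV88}. We derive the version we need by comparing concentrations, see \cite{Va06} for this technique.

\begin{proof}
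\noindent\textbf{Step 1. Existence.} Let $(g_n)$ be as in (a). By \eqref{smooth} and Lemma~\ref{le:compact}, $(S(\cdot)g_n)$ is relatively compact in $C(Q_\infty)$ and its cluster points $u$ are solutions. They satisfy $\|u(t)\|_1\le M$, and $u(t)\to M\delta_0$ by \eqref{trace}. They are thus singular solutions. If $p>2$, then (R1), applied to the extension of $u$ by zero, gives $u\le C(M)$ for $|x|\ge2$, so that \eqref{growth} holds. Hence $u\in\cs$ and $M(u)=M$, and (a) will follow from uniqueness.

\medskip

\noindent\textbf{Step 2. Comparison with $\cb_M$.} Let $v_1$ and $v_2$ be the solutions to $(P_0)$ with radially symmetric data in $X$ of mass at most $M$, and set $D(t,r):=\int_{B_r}(v_1-v_2)(t)$. We claim that, for all $\rho>0$,
\begin{equation}\label{concen}
D(t,r)\le\sup_{r'>0}D(0,r')\le\max\left\{\int_{B_\rho}v_1(0),\ M-\int_{B_\rho}v_2(0)\right\}.
\end{equation}
The second inequality is clear. By mass conservation and Dini's theorem, $D$ is continuous on $[0,T]\times[0,\infty]$, and it is independent of $t$ for $r\in\{0,\infty\}$. If the first inequality fails for some $t\le T$, then, for small $\e>0$, $D-\e t$ attains its maximum at a point with $t>0$ and $0<r<\infty$. There $v_1=v_2$ and, by (R2),
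\[
|\partial B_r|\,\big(a(\partial_rv_1)-a(\partial_rv_2)\big)=\partial_tD\ge\e.
\]
Thus $\partial_r(v_1-v_2)>0$ and $D(t,\cdot)$ increases to the right of $r$, a contradiction.

Consider now $u\in\cs$ with $M(u)=M$ and set $z_\tau:=S_0(\cdot)u(\tau)$. We apply \eqref{concen} to $(z_\tau,\cb_M(\cdot+s))$ and let $s\to0$. We also apply it to $(\cb_M(\cdot+s),z_\tau)$ and let $\tau\to0$, then $\rho\to0$, then $s\to0$. We obtain $\int_{B_r}z_\tau(t)\to\int_{B_r}\cb_M(t)$ as $\tau\to0$ for all $r,t>0$. By radial symmetry and \eqref{smooth}, $z_\tau(t)\to\cb_M(t)$ locally uniformly.

By comparison, $u(t+\tau)\le z_\tau(t)$. In addition, \eqref{L1} and \eqref{marc} with $E=\{(s,x):s<t,\ z_\tau>\e\}$, which has measure at most $Mt/\e$, give
\[
\int(z_\tau(t)-u(t+\tau)-\e)_+\le C(M,\e)\,t^{1-q/q_*}.
\]
Letting $\tau\to0$, we conclude that
\begin{equation}\label{close}
u\le\cb_M,\qquad\int(\cb_M(t)-u(t)-\e)_+\le C(M,\e)\,t^{1-q/q_*}.
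\end{equation}

\noindent\textbf{Step 3. Uniqueness.} Let $u,v\in\cs$ with $M(u)=M(v)=M$. Both satisfy \eqref{smooth} and \eqref{close}. Set $w:=u-v-\e-\e t$ and fix $r\in(1,2]$ such that $N\eta(r-1)<1-q/q_*$. Then
\[
Y(t):=\int w_+^r(t)\le C(M,\e)\,t^{1-q/q_*-N\eta(r-1)}\longrightarrow0\quad\hbox{as }t\to0.
\]
On the set $\Sigma$ in \eqref{Lr} we have $\e^{1/q}\le G\le C(M)t^{-(N+1)\eta}$. Hence
\[
Y(t)\le Y(s)+C(M,\e,r)\int_s^t\tau^{-(N+1)\eta(2q-p)_+}\,Y(\tau)\,d\tau.
\]
Since $q<q_*$, we have $(N+1)\eta(2q-p)<1$ and the weight is integrable at $\tau=0$. Gronwall's lemma and the limit $s\to0$ give $Y\equiv0$. As $\e$ is arbitrary, $u\le v$, and $u=v$ by symmetry.

\medskip

\noindent\textbf{Step 4. Proof of (b).} Let $\chi\in C_c(\real^N;[0,1])$ equal $1$ on $B_1$. For large $n$ there is $c_n\in(0,1)$ such that $g_n:=c_n\chi u(1/n)$ has mass $M$. Lemma~\ref{le:comp} gives $S(t)g_n\le u(t+1/n)$, and we conclude with (a).
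\end{proof}

By \eqref{massT} and uniqueness,
\begin{equation}\label{TuM}
\ct_ku_M=u_{M'}\quad\hbox{with }\ M'=k^{(N+1)(q_*-q)}M.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The maximal solution. Non-existence}\label{sec:non}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{lemma}\label{le:max}
If $\max\{p/2,p-1\}<q\le q_*$, then $\cs$ has a largest element $\overline U$, and $\ct_k\overline U=\overline U$ for all $k>0$.
\end{lemma}

\begin{proof}
The space $C(Q_\infty)$ being separable and metrizable, $\cs$ contains a dense sequence $(u^j)$. Let $g_n:=\max_{j\le n}u^j(n^{-2})\in X$. By \eqref{tail}, $\int_{|x|>R}g_n\le Cn^{-1}R^{N-m}$, so that Lemma~\ref{le:conc} provides a limit $\overline U\in\cs$. As $S(t)g_n\ge u^j(t+n^{-2})$ for $j\le n$, it lies above each $u^j$, hence above each element of $\cs$. Being an order-preserving bijection of $\cs$, the map $\ct_k$ fixes $\overline U$.
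\end{proof}

\begin{proposition}\label{pr:non1}
If $p\le p_c$ or $q\ge q_*$, there is no singular solution.
\end{proposition}

\begin{proof}
Assume that $u$ is a singular solution. If $p\le p_c$, then $p<2$, $\mu\le N$, and $\Delta_p|x|^{-\mu}=\mu^{p-1}(\mu-N)|x|^{-\mu}\le0$ for $x\ne0$. By \eqref{fast} and comparison in $(\tau,T)\times(\real^N\setminus\{0\})$, we have $u(t,x)\le C\tau^{1/(2-p)}|x|^{-\mu}$ for $t\ge\tau$. Letting $\tau\to0$ gives $u\equiv0$.

Let $p>p_c$ and $q=q_*$. By Lemmas~\ref{le:rad} and~\ref{le:max} and \eqref{massT}, $\|\overline U(t)\|_1$ is finite and independent of $t$. Then \eqref{mass} forces $\nabla\overline U\equiv0$, so that $\overline U\equiv0$ and $\cs=\{0\}$.

Finally, let $p>p_c$, $q>q_*$, and $\e>0$. Since $|\xi|^q\ge\e^{q-q_*}|\xi|^{q_*}-\e^q$, it follows from \eqref{scal} that
\[
z(t,x):=A\left[u(A^{p-2}t,x)-\e^qA^{p-2}t\right],\qquad A^{q_*-p+1}=\e^{q-q_*},
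\]
is a subsolution to \eqref{eq} with exponent $q_*$. We apply the previous results for that exponent. By Lemmas~\ref{le:init} and~\ref{le:tail}, the functions $g_n:=z_+(1/n)$ satisfy the assumptions of Lemma~\ref{le:conc}, and the limit provided by that lemma is zero by the previous case. As $z(t+1/n)\le S(t)g_n$, we get $z\le0$. Thus $u\le\e^qt$ for all $\e>0$, and $u\equiv0$.
\end{proof}

\begin{proposition}\label{pr:non2}
If $q\le\max\{p/2,p-1\}$, there is no very singular solution.
\end{proposition}

\begin{proof}
Let $u$ be one. Then $p>p_c$ and $q<q_*$ by Proposition~\ref{pr:non1}, and $u\ge\ct_ku_1$ for all $k\ge1$ by Proposition~\ref{pr:fund}~(b) and \eqref{TuM}. Choose $t_0>0$ and $x_0\ne0$ with $u_1(t_0,x_0)>0$. If $q\le p/2$, we use that $u_1(t,0)=\|u_1(t)\|_\infty$ is non-increasing and find
\[
u(t_0,0)\ge k^{p-q}u_1(k^{2q-p}t_0,0)\ge k^{p-q}u_1(t_0,0),
\]
which is impossible for large $k$. If $p/2<q\le p-1$, the radial monotonicity of $u_1$ gives
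\[
u(k^{p-2q}t_0,x_0)\ge k^{p-q}u_1(t_0,k^{q-p+1}x_0)\ge k^{p-q}u_1(t_0,x_0),
\]
which contradicts Lemma~\ref{le:init} as $k\to\infty$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Characterization of the very singular solution. Uniqueness}\label{sec:uniq}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Assume \eqref{range}. By Proposition~\ref{pr:fund}~(b), $u_M$ is non-decreasing in $M$, and $u_M\le\overline U$. By \eqref{lip} and Lemma~\ref{le:compact}, $\underline U:=\lim_{M\to\infty}u_M$ is a solution, and thus a very singular solution. It is invariant under $\ct_k$ by \eqref{TuM}, and every very singular solution lies between $\underline U$ and $\overline U$.

\begin{proposition}\label{pr:uniq}
We have $\underline U=\overline U$.
\end{proposition}

This is a statement about profiles, for which we refer to \cite{QW01} if $p=2$ and to \cite{YY15} if $p>2$. For completeness, we include a proof covering both cases, based on a scaling argument going back to \cite{KVe88}.

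\begin{proof}
\noindent\textbf{Step 1. The profiles.} By scale invariance and Lemma~\ref{le:rad}, $\underline U$ and $\overline U$ have the form $t^{-\a}f(|x|t^{-\b})$ with non-increasing Lipschitz continuous profiles $\underline f\le\overline f$, and $\underline f(0)>0$. For each of them, the weak formulation gives
\begin{equation}\label{int}
r^{N-1}|f'(r)|^{p-1}=\int_0^rs^{N-1}\left(\a f+\b sf'-|f'|^q\right)ds.
\end{equation}
Hence $f\in C^1([0,\infty))$ and $f$ solves \eqref{ode}. Moreover, $r^{\a/\b}f(r)$ is the value of the solution at $t=r^{-1/\b}$, $|x|=1$, and tends to zero as $r\to\infty$. If $p<2$, then $\underline f=\overline f$ by \cite[Theorem~1.1]{IL13}.

Let $p\ge2$ from now on. If $r>0$ and $f(r)>0$, then $f'(r)<0$, for otherwise the nonnegative function $|f'|^{p-1}$ would vanish at $r$ with derivative $\a f(r)>0$. If $p=2$, both profiles are positive by the Cauchy--Lipschitz theorem (as $q>1$), and they have Gaussian decay by \eqref{dom}. If $p>2$, they are compactly supported by \eqref{dom}. Set $n:=2\a/\b$. Taking $R$ large if $p=2$, and close to the edge of the support of $\overline f$ if $p>2$, we have
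\begin{equation}\label{R}
\overline f(R)>0,\qquad n(p-1)|\overline f'(r)|^{p-2}\le\b r^2/2\quad\hbox{for }r\ge R.
\end{equation}

The functions $f_A(r):=A\underline f(A^{(2-p)/p}r)$ tend to infinity uniformly on $[0,R]$ as $A\to\infty$. Let $A$ be the smallest number in $[1,\infty)$ such that $f_A\ge\overline f$ on $[0,R]$, and define
\[
D:=\overline f-f_A,\qquad E:=|\overline f'|^{p-1}-|f_A'|^{p-1},\qquad\kappa:=A^{(p-2q)/p}\le1.
\]
Then $E$ has the sign of $-D'$ and, by \eqref{scal} and \eqref{int},
\begin{equation}\label{E}
E'+\frac{N-1}{r}E=\a D+\b rD'-|\overline f'|^q+\kappa|f_A'|^q.
\end{equation}

\noindent\textbf{Step 2. $D\le0$ everywhere.} Otherwise $\{D>0\}$ has a connected component $I=(r_1,r_2)$ with $R\le r_1<r_2\le\infty$ and $D(r_1)=0$. On $J:=\{r\in I:D'(r)<0\}$ we have $|\overline f'|>|f_A'|$ and $0<E\le(p-1)|\overline f'|^{p-2}|D'|$. Thus \eqref{R} and \eqref{E} give
\[
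(r^nE)'\le\a r^nD-\frac\b2\,r^{n+1}|D'|\quad\hbox{in }J.
\]
As $E$ vanishes at the left endpoint of each component of $J$, we infer that $\int_Jr^{n+1}|D'|\le n\int_Ir^nD$. Since $0<D\le\overline f$ in $I$, the last integral is finite and $r^{n+1}D(r)\to0$ as $r\to r_2$. An integration by parts leads to the contradiction
\[
(n+1)\int_Ir^nD\le\int_Jr^{n+1}|D'|\le n\int_Ir^nD.
\]

\noindent\textbf{Step 3. $A=1$.} Otherwise $\kappa<1$ and, by minimality, $D(r_0)=0$ for some $r_0\in[0,R]$. By Steps~1 and~2, $D'(r_0)=E(r_0)=0$. We claim that the right-hand side of \eqref{E} is negative in a right-neighborhood of $r_0$. If $r_0>0$, it equals $(\kappa-1)|\overline f'(r_0)|^q<0$ at $r_0$. If $r_0=0$, then $|\overline f'|$ and $|f_A'|$ are both equivalent to $(\a\overline f(0)r/N)^{1/(p-1)}$ as $r\to0$. Hence $\a D+\b rD'=O(r^{p/(p-1)})$, while the sum of the last two terms is negative and of exact order $r^{q/(p-1)}$. As $q<p$, the claim follows.

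Consequently, $E<0$ and $D'>0$ to the right of $r_0$, which contradicts Step~2. Thus $A=1$ and $\overline f\le\underline f$.
\end{proof}

Theorem~\ref{th:vss} follows from Propositions~\ref{pr:non1}, \ref{pr:non2}, and~\ref{pr:uniq}, and Theorem~\ref{th:class}~(i) is Proposition~\ref{pr:non1}. If $p>p_c$, $q<q_*$, and $u\in\cs\setminus\{0\}$, then either $M(u)\in(0,\infty)$ and $u=u_{M(u)}$ by Proposition~\ref{pr:fund}, or $M(u)=\infty$ and $u$ is very singular by Lemma~\ref{le:rad}. This proves Theorem~\ref{th:class}~(ii).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{A solution coming from infinity}\label{sec:counter}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Theorem~\ref{th:class}~(iii)]
Let $p/2<q\le p-1$, so that $p>2$, $\a>0$, and $b:=-\b\ge0$. Given $L>0$, we look for a solution of the form
\[
u(t,x)=t^{-\a}f(y),\qquad y:=t^bx_1+L\int_1^ts^{b-1}\,ds,
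\]
with $P:=f'\ge0$. Since $t\partial_ty=by+L$, equation \eqref{eq} becomes
\begin{equation}\label{wave}
(P^{p-1})'=P^q+(by+L)P-\a f.
\end{equation}
We first solve \eqref{wave} with $f(0)=0$ and $P(0)=\e\in(0,1)$. Let $[0,y_1)$ be the largest interval on which the solution exists and satisfies $P>0$ and $2\a f<P^q+LP$. On this interval,
\begin{equation}\label{wave2}
\frac12\left(P^q+LP\right)\le(P^{p-1})'\le(1+by+L)(1+P^{p-1}).
\end{equation}
The lower bound gives $(P^{p-1})'\ge Lf'/2$ and $(P^{p-q})'\ge cf'$. Hence there is $C_1=C_1(p,q)$ such that
\[
2\a f\le C_1\min\left\{P^{p-q},P^{p-1}/L\right\}.
\]
Set $P_0:=C_1^{1/(2q-p)}$ and choose $L^2=C_1P_0^{p-2}$. Then $2\a f\le P^q$ where $P\ge P_0$, and $2\a f\le LP$ where $P\le P_0$. As $P\ge\e$ and \eqref{wave2} excludes blow-up, we conclude that $y_1=\infty$.

By \eqref{wave2}, the functions $P^{p-1}$ are bounded in $C^1_{\rm loc}([0,\infty))$ uniformly in $\e$, and $P^{p-2}\ge cLy$. Letting $\e\to0$ along a subsequence, we obtain a solution to \eqref{wave} with $f(0)=P(0)=0$ and $f>0$ in $(0,\infty)$. Extended by zero for $y<0$, it solves \eqref{wave} in $\real$, with $f$ and $P^{p-1}$ of class $C^1$. As $t\to0$, $y$ tends to $-L/b<0$ (to $-\infty$ if $b=0$), uniformly for bounded $x$. Thus $u(t)$ vanishes on any given ball for $t$ small enough.
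\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Large time behavior}\label{sec:large}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Theorem~\ref{th:basin}]
Let $g_\lambda(x):=\lambda^\sigma u_0(\lambda x)$, so that $S(t)g_\lambda(x)=\lambda^\sigma u(\lambda^{1/\b}t,\lambda x)$. By the self-similarity of $U$, the convergence in Theorem~\ref{th:basin} is equivalent to
\begin{equation}\label{conv}
\lim_{\lambda\to\infty}\|S(t)g_\lambda-U(t)\|_\infty=0\quad\hbox{for all }t>0.
\end{equation}

Assume \eqref{basin}. The function $\theta(R):=R^{\sigma-N}\int_{|x|>R}u_0$ is then bounded and vanishes at infinity, and $\int_{|x|>R}g_\lambda=R^{N-\sigma}\theta(\lambda R)$. As $\sigma<m$, Lemma~\ref{le:conc} applies along any sequence $\lambda_n\to\infty$. Let $v\in\cs$ be a limit. Since $\|g_\lambda\|_1=\lambda^{\sigma-N}\|u_0\|_1\to\infty$, we have $g_\lambda\ge Mg_\lambda/\|g_\lambda\|_1$ for any fixed $M$ and large $\lambda$. Proposition~\ref{pr:fund}~(a) gives $v\ge u_M$ for all $M$, so that $v=U$ by Theorem~\ref{th:vss}. This proves \eqref{conv}.

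Conversely, assume \eqref{conv} and suppose that $\int_{1<|x|<2}g_{\lambda_n}\ge M>0$ for some sequence $\lambda_n\to\infty$. Choose $\tilde g_n\in X$ with mass $M$, supported in $K:=\{1/2\le|x|\le3\}$, and such that $\tilde g_n\le g_{\lambda_n}$. Let $\zeta\in C_c^\infty(\real^N\setminus\{0\})$ be nonnegative and equal to $1$ on $K$. By comparison and \eqref{trace},
\[
\int U(t)\zeta\ge\limsup_{n\to\infty}\int\zeta\,S(t)\tilde g_n\ge M-C(M,\zeta)t^\delta,
\]
which contradicts \eqref{sing} as $t\to0$. Therefore $\lambda^{\sigma-N}\int_{\lambda<|x|<2\lambda}u_0\to0$ as $\lambda\to\infty$. As $\sigma>N$, summing over dyadic annuli gives \eqref{basin}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Weak solutions to \eqref{eq}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{definition}\label{def:weak}
A subsolution (supersolution) to $(P_\kappa)$ in an open set of $\real\times\real^N$ is a continuous function $u$ such that $|\nabla u|^p+\kappa|\nabla u|^q$ is locally integrable and $\partial_tu-\Delta_pu+\kappa|\nabla u|^q\le0$ $(\ge0)$ in the sense of distributions. A solution is both a subsolution and a supersolution.
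\end{definition}

Let $u$ be a subsolution to $(P_{\kappa_1})$ and $v$ a supersolution to $(P_{\kappa_2})$ in $(t_1,t_2)\times\Omega$, and set $w:=u-v-k-\e t$ with $k\in\real$ and $\e\ge0$. Let $\phi$ be Lipschitz continuous, non-decreasing, and zero on $(-\infty,0]$, let $\Phi(w):=\int_0^w\phi$, and let $\zeta=\zeta(x)\ge0$ be Lipschitz continuous. If $t_1<s<t<t_2$ and $\zeta w_+$ has compact support in $[s,t]\times\Omega$, the usual regularization in time gives
\begin{equation}\label{energy}
\begin{split}
\left[\int\zeta\Phi(w)\right]_s^t&+\int_s^t\!\!\int(a(\nabla u)-a(\nabla v))\cdot\nabla(\zeta\phi(w))\\
&\le\int_s^t\!\!\int\zeta\phi(w)\left(\kappa_2|\nabla v|^q-\kappa_1|\nabla u|^q-\e\right).
\end{split}
\end{equation}
The differential inequalities are only needed near that support. For $\zeta=1$ and $\phi\nearrow\mathbf 1_{(0,\infty)}$, we get
\begin{equation}\label{L1}
\int w_+(t)\le\int w_+(s)+\int_s^t\!\!\int_{\{w>0\}}\left(\kappa_2|\nabla v|^q-\kappa_1|\nabla u|^q\right).
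\end{equation}
Next, with $G:=|\nabla u|+|\nabla v|$, we have
\[
(a(\nabla u)-a(\nabla v))\cdot\nabla w\ge cG^{p-2}|\nabla w|^2,\qquad|\nabla v|^q-|\nabla u|^q\le CG^{q-1}|\nabla w|.
\]
Let $\kappa_1=\kappa_2\le1$, $r\in(1,2]$, and $\phi(w)=\min\{w_+^{r-1},nw_+\}$, so that $\phi^2/\phi'\le w^r/(r-1)$ for $w>0$. Young's inequality and the limit $n\to\infty$ give
\begin{equation}\label{Lr}
\int w_+^r(t)\le\int w_+^r(s)+C(r)\int_s^t\!\!\int\mathbf 1_\Sigma\,G^{2q-p}w_+^r,\qquad\Sigma:=\{|\nabla v|^q>|\nabla u|^q+\e\}.
\end{equation}
Observe that $G\ge\e^{1/q}$ on $\Sigma$. This is what makes small values of $q$ harmless.

\begin{lemma}[Comparison principle]\label{le:comp}
Let $\kappa\in[0,1]$, let $\Omega\subset\real^N$ be open, and let $u,v\in C([t_1,t_2]\times\Omega)$ be a subsolution and a supersolution to $(P_\kappa)$ with $u(t_1)\le v(t_1)$. Assume that $\{u-v\ge\e\}$ is a compact subset of $[t_1,t_2]\times\Omega$ for each $\e>0$. Assume also that either $\nabla v$ is locally bounded in $(t_1,t_2)\times\Omega$, or $q<p$ and $\nabla u$ is. Then $u\le v$.
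\end{lemma}

\begin{proof}
Let $w:=u-v-\e(1+t-t_1)$ and $t_3<t_2$. The set $K:=\{w\ge0,\ t\le t_3\}$ is compact in $(t_1,t_2)\times\Omega$. In the first case, $G\le2|\nabla v|$ is bounded on $\Sigma\cap K$, and Gronwall's lemma applied to \eqref{Lr} with $r=2$ gives $w\le0$.

In the second case, let $L$ bound $w$ and $|\nabla u|$ on $K$. Where $G\ge4L$ we have $|\nabla w|\ge G/2$. As $q<p$, there is $L'$ such that $wG^q\le cG^{p-2}|\nabla w|^2$ on $K\cap\{G\ge L'\}$. Thus $\Sigma$ may be replaced by $\Sigma\cap\{G\le L'\}$ in \eqref{Lr} with $r=2$, and we conclude as before.
\end{proof}

\begin{lemma}\label{le:compact}
Let $u_n$ be continuous weak solutions to $\partial_tu_n={\rm div}\,a_n(\nabla u_n)-H_n(\nabla u_n)$ in $Q_\infty$, where $a_n\to a$ and $H_n\to\kappa|\cdot|^q$ locally uniformly. If $u_n$ and $\nabla u_n$ are locally uniformly bounded, then a subsequence converges locally uniformly to a solution to $(P_\kappa)$.
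\end{lemma}

\begin{proof}
Convolving the equation in $x$ with a mollifier of radius $\rho$ gives, locally, $|u_n(t,x)-u_n(s,x)|\le L(\rho+|t-s|/\rho)$ with $L$ independent of $n$. A subsequence therefore converges locally uniformly. Testing the difference of two equations with $\zeta(u_n-u_l)$, $\zeta\in C_c^\infty(Q_\infty)$, we find
\[
\iint\zeta\,(a(\nabla u_n)-a(\nabla u_l))\cdot\nabla(u_n-u_l)\longrightarrow0\quad\hbox{as }n,l\to\infty.
\]
The gradients thus converge locally in measure, and we may pass to the limit in the equation.
\end{proof}

The gradient bound \eqref{lip} is obtained by doubling the space variable, as in \cite{AnC09}.

\begin{proposition}\label{pr:cauchy}
Let $q<p$, $\kappa\in\{0,1\}$, and $g\in X$. There is a unique solution $u\in C([0,\infty);X)$ to $(P_\kappa)$ with $u(0)=g$. It satisfies $u\le\|g\|_\infty$, \eqref{lip}, and \eqref{mass}.
\end{proposition}

\begin{proof}
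Assume first that $g\in C_c^\infty(\real^N)$ and $h:=\|g\|_\infty>0$. Let
\[
a_n(\xi):=(|\xi|^2+n^{-2})^{(p-2)/2}\xi,\qquad H_n(\xi):=\kappa\left((|\xi|^2+n^{-2})^{q/2}-n^{-q}\right).
\]
We modify these functions for $|\xi|>\|\nabla g\|_\infty+1$ so that the regularized equation is uniformly parabolic with Lipschitz continuous nonlinearities. It has a bounded classical solution $u_n$ with $u_n(0)=g$ \cite[Chapter~V]{LSU}. By the maximum principle, $0\le u_n\le h$, $|\nabla u_n|\le\|\nabla g\|_\infty$, and $u_n\to0$ as $|x|\to\infty$, locally uniformly in time.

Fix $T>0$, and set $\ell(t):=(\|\nabla g\|_\infty^{-p}+c_0t/h^2)^{-1/p}$ and
\[
Z:=u_n(t,x)-u_n(t,y)-2\ell|x-y|+\frac{\ell^2|x-y|^2}{2h},\qquad 0\le t\le T,\quad|x-y|\le\frac h{\ell(t)}.
\]
We have $Z\le0$ for $t=0$, for $x=y$, and for $|x-y|=h/\ell$, and $\limsup Z\le0$ at infinity. Suppose that $Z$ has a positive maximum. At that point, $\nabla u_n(t,x)=\nabla u_n(t,y)=:\xi$ with $\ell\le|\xi|\le2\ell$, so that the absorption terms cancel. Moving $x$ and $y$ together shows that $Y:=D^2u_n(t,x)-D^2u_n(t,y)\le0$. Moving them separately in the direction $e:=(x-y)/|x-y|$ shows that $Ye\cdot e\le-2\ell^2/h$. For $n\ge1/\ell(T)$ we have $Da_n(\xi)\ge c_0\ell^{p-2}I$ with a constant $c_0=c_0(p)$, which is the one we use in $\ell$. Then
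\[
0\le\partial_tZ\le{\rm tr}(Da_n(\xi)Y)+\frac{h|\ell'|}{\ell}\le\left(-2+\frac1p\right)\frac{c_0\ell^p}{h}<0,
\]
a contradiction. Hence $Z\le0$ and $|\nabla u_n(t)|\le2\ell(t)\le Ch^{2/p}t^{-1/p}$.

Lemma~\ref{le:compact} and its proof provide a uniformly continuous solution $u$ with $u(0)=g$ which satisfies \eqref{lip}. If $g=0$ in $B_R(x_0)$, then $u\le h(|x-x_0|/R)^{p'}+Ch^{p-1}R^{-p}t$ there by comparison, so that $u\in C([0,\infty);X)$. By Lemma~\ref{le:comp}, the map $g\mapsto u(t)$ is a contraction for the uniform distance. It thus extends to $X$, the limits being solutions by \eqref{lip} and Lemma~\ref{le:compact}. Uniqueness follows from Lemma~\ref{le:comp}, and \eqref{mass} from \eqref{L1} with $v=0$, $\e=0$, and $k\searrow0$.
\end{proof}

We finally state the regularity results used above.

\begin{itemize}
\item[(R1)] Let $p\ge2$ and let $z\ge0$ be a subsolution to $(P_0)$ in a neighborhood of $[-1,0]\times\overline B_1$. If $\int_{B_1}z(t)\le L$ for $t\in[-1,0]$, then $z(0,0)\le C(L)$. See \cite[Chapter~V, Section~4]{DB93}. For $p=2$ this is the mean value inequality for subcaloric functions.

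\item[(R2)] If $p>p_c$, the gradient of any solution to $(P_0)$ is continuous \cite[Chapter~IX]{DB93}.

\item[(R3)] Let $p\ge2$ and $q\le p-1$. There are $C_H>1$, $c_H>0$, and $\rho_0\in(0,1)$, depending only on $N$ and $p$, with the following property. If $\kappa\in[0,1]$, $v\ge0$ solves $(P_\kappa)$ in $\real\times B_1(x_0)$, and $h:=v(t_0,x_0)\ge1$, then
\[
v(t_0+c_Hh^{2-p}\rho^p,x)\ge h/C_H\quad\hbox{for }|x-x_0|\le\rho\le\rho_0.
\]
This is a particular case of the Harnack inequality of \cite{AS67} for $p=2$ and of \cite{DGV08} for $p>2$, which applies because $\kappa|\xi|^q\le1+|\xi|^{p-1}$.
\end{itemize}

\end{document}
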